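\documentclass[]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}

\title{Superintegrable quantum models that are not integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Maximal superintegrability of a quantum Hamiltonian is shown not to imply integrability. For every $n\ge3$, a smooth real potential is given on $n$-dimensional anti-de Sitter space for which the Hamiltonian commutes with $2n-1$ independent differential operators, while any three of its symmetries that commute with one another are algebraically dependent. The same is proved for a self-adjoint Hamiltonian on the $3$-sphere with zero-range interactions along four great circles. The symmetries are built from common multiples in the algebra of Killing fields. The Abelian subalgebras are bounded by means of a group of transvections attached to the principal symbols.
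\end{abstract}

\section{Introduction}

This paper exhibits, in every dimension $n\ge3$, a maximally superintegrable quantum Hamiltonian that has no complete set of commuting symmetries.

By a \emph{symmetry} of a Hamiltonian $H$ on an $n$-dimensional manifold we mean a differential operator, of any finite order, that commutes with $H$. We call $H$ \emph{maximally superintegrable} if it has $2n-1$ symmetries, $H$ among them, whose principal symbols are functionally independent. We call it \emph{integrable} if it has $n$ commuting symmetries that satisfy no polynomial relation with constant coefficients. The stronger notion of independence is thus used for the property to be established, and the weaker one for the property to be excluded.

The two properties are normally used together. In the model with reflections on the sphere of De Bie, Genest, Lemay and Vinet \cite{DGLV}, the symmetries form the higher rank Bannai-Ito algebra \cite{DGV}. Its maximal Abelian subalgebras label bases of wavefunctions, and the overlaps between such bases lead to orthogonal polynomials. The scalar model and the Racah algebra are treated in the same way \cite{DGVV}. Integrability is so customary in the subject that it is often written into the definition of superintegrability; see \cite{MPW} for a review. For $n=2$ it is automatic, since $H$ and one other symmetry suffice. For larger $n$ the symmetries give no evident way of producing commuting ones. The difficulty is familiar from the angular part of the rational Calogero model \cite{FH}.

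In classical mechanics, Mishchenko and Fomenko \cite{MF} conjectured that a complete noncommutative set of integrals can always be traded for a complete commutative set in the same class of functions. Sadetov \cite{Sad} proved this when the integrals span a finite-dimensional Lie algebra, and Bolsinov and Jovanovi\'c \cite{BJ} proved it in the smooth class. On the quantum side, Yakimova \cite{Yak} showed that the enveloping algebra of any finite-dimensional Lie algebra has a commutative subalgebra of the expected transcendence degree. These results are all affirmative, and we know of no earlier example of a maximally superintegrable quantum Hamiltonian that is not integrable.

We shall see that the quantum analogue of the conjecture, in the class of differential operators, fails as badly as it can. In our models the Abelian subalgebras have transcendence degree at most $2$, whatever the dimension. The first model has a smooth scalar potential on a complete Lorentzian space of constant curvature. The second lives on the round $3$-sphere and has a zero-range potential.

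Several ingredients are borrowed. Reflectionless potentials are a known source of purely quantum superintegrability \cite{GW}, and Darboux transformations along a Killing field were applied to wave operators in \cite{BL}. The symmetry algebras found here resemble the rings of differential operators on singular curves \cite{SS}. The use of lowest-order terms and of a monodromy group to exclude integrals goes back to Ziglin \cite{Zig}, and the comparison of weighted leading forms of commuting elements to Dixmier \cite{Dix}. The transformations that play the role of monodromy below are related to the wire billiards of \cite{BMT}.

The outline is the following. The first model and the main theorem are presented in section 2. Section 3 constructs the symmetries and derives a constraint that all of them obey. Section 4 deduces the bound on Abelian subalgebras. The model on $S^3$ is treated in section 5, and section 6 lists what remains open.

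\section{A superintegrable model on anti-de Sitter space}

Let $n\ge3$ and $m=n-1$. Equip $\mathbb{R}^{n+1}$ with a scalar product $\ip{\cdot}{\cdot}$ that is either positive definite or has two minus signs. In the first case $M$ denotes the sphere $\ip ss=1$. In the second case $M$ denotes anti-de Sitter space, the universal cover of the quadric $\ip ss=-1$. The Laplace-Beltrami operator of $M$ is written $\Delta$.

Both models depend on $2m$ Killing fields
\begin{align}\label{J}
J_j=\ip{a_j}{s}\,\partial_{b_j}-\ip{b_j}{s}\,\partial_{a_j},\qquad j=1,\dots,2m,
\end{align}
where $\partial_a$ is the derivative along the vector $a$. Fix a nondegenerate $2$-plane $E\subset\mathbb{R}^{n+1}$ that meets the quadric. We take $b_j\in E^\perp$, denote by $\beta_j$ the orthogonal projection of $a_j$ on $E$, and require that
\begin{align}\label{generic}
\ip{b_i}{b_j}\neq0\ \text{ and }\ \beta_i\wedge\beta_j\neq0\ \text{ for } i\ne j,\qquad
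\{b_j\otimes\beta_j\}\ \text{ is a basis of } E^\perp\otimes E.
\end{align}
These conditions say that finitely many nonzero polynomials in the $b_j$ and $\beta_j$ do not vanish. They hold on a dense open set and are unaffected by rescaling the vectors.

For the rest of this section $M$ is anti-de Sitter space, with the global coordinates $(t,x)\in\mathbb{R}\times\mathbb{R}^m$ given by
\begin{align}
s=(r\cos t,\ r\sin t,\ x),\qquad r=\sqrt{1+|x|^2}.
\end{align}
Let $E$ have one minus sign, so that $E^\perp$ has one also. Choose $\beta_j\in E$ and $b_j\in E^\perp$ of square $-1$ satisfying \eqref{generic}. Choose $\gamma_j\in E^\perp$ of square $1$ and orthogonal to $b_j$. Then $a_j=\beta_j+\gamma_j$ is null and orthogonal to $b_j$. Put
\begin{align}
u_j=\ip{a_j}{s},\qquad y_j=-\ip{b_j}{s},\qquad\text{so that}\qquad J_ju_j=0,\quad J_jy_j=u_j.
\end{align}
One can complete $u_j,y_j$ to linear coordinates $(u_j,v,y_j,w)$, with $w\in\mathbb{R}^{n-2}$, in which
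\begin{align}\label{witt}
\ip ss=-2u_jv-y_j^2+|w|^2.
\end{align}
On $M$ one therefore has $y_j^2\ge1$ wherever $u_j=0$. In particular $J_j$ has no zeros.

Since $a_j$ is null, $u_j$ is a positive multiple of $r\cos(t-t_j)+\nu_j\cdot x$ for a unit vector $\nu_j$ and a number $t_j$ defined modulo $2\pi$. Fix these numbers so that $t_{j+1}>t_j+2\pi$, and let
\begin{align}
P_j=\big\{(t,x):\ |t-t_j|<\arccos(-\nu_j\cdot x/r)\big\}.
\end{align}
This is a connected component of $\{u_j>0\}$, that is, a Poincar\'e patch. The patches have disjoint closures. The boundary of $P_j$ consists of a past and a future component, whose images in the quadric are exchanged by $s\mapsto-s$. Replacing $b_j$ by $-b_j$ if necessary, we may assume that $y_j\ge1$ on the future component and $y_j\le-1$ on the past one.

The Hamiltonian of the model is
\begin{align}\label{H}
H=-\Delta+V,\qquad
V=\begin{cases}
\dfrac{2}{u_j^2\cosh^2(y_j/u_j)}&\text{on }P_j,\quad j=1,\dots,2m,\\[1em]
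0&\text{elsewhere.}
\end{cases}
\end{align}
Near the boundary of $P_j$, the potential and each of its derivatives are bounded by $e^{-1/u_j}$ times a power of $1/u_j$. Hence $V$ is smooth on all of $M$.

\begin{theorem}\label{main}
For every $n\ge3$ the Hamiltonian \eqref{H} is maximally superintegrable. In any commutative algebra of symmetries of $H$, the operators of order at most $k$ form a space of dimension at most $(k+1)^2$. Consequently any three commuting symmetries are algebraically dependent, and $H$ is not integrable.
\end{theorem}

The last sentence follows from the bound. Indeed, three algebraically independent commuting operators of order at most $d$ would give $\binom{k+3}{3}$ linearly independent monomials of order at most $dk$, and this exceeds $(dk+1)^2$ for large $k$. The other assertions are proved in the next two sections.

\section{Algebraic construction of the symmetries}

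We begin with facts that hold for both choices of $M$. Let $\mathcal K=\bigoplus_k\mathcal K_k$ be the graded algebra of complex functions on $T^*M$ generated by the symbols of the Killing fields. Identifying vectors and covectors, its elements are the polynomials in the components of $s\wedge p$. They are algebraic functions, so algebraic and functional independence agree on $\mathcal K$. The transcendence degree of $\mathcal K$ is $2n-1$, the dimension of the cone of decomposable bivectors. We write $h$ for the symbol of $\Delta$ and $\xi_j$ for that of $J_j$.

On a space of constant curvature and any signature, every Killing tensor is locally a polynomial in Killing vectors \cite{Tho,MMS}. In other words, on a connected open subset of $M$, a function that is polynomial in $p$ and Poisson commutes with $h$ is the restriction of a unique element of $\mathcal K$. Let $U$ be the algebra of differential operators generated by the Killing fields, and $U_k$ its subspace of operators of order at most $k$. Two consequences will be used:
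\begin{itemize}
\item[(i)] The principal symbol of a symmetry of $-\Delta+V$ belongs to $\mathcal K$.
\item[(ii)] A differential operator that commutes with $\Delta$ on a connected open set is the restriction of a unique element of $U$.
\end{itemize}
For (ii), subtract an element of $U$ with the same principal symbol and use induction on the order. One has $\dim U_k=\sum_{l\le k}\dim\mathcal K_l$, and $\dim\mathcal K_k$ is a polynomial in $k$ for large $k$. We can therefore fix $k$ such that
\begin{align}\label{count}
\dim U_k>2m\dim\mathcal K_k.
\end{align}

Return now to \eqref{H}. On $P_j$ take the coordinates $u=u_j$, $\tau=y_j/u_j$ and $\omega=w/u_j$. By \eqref{witt} the metric is $u^{-2}du^2+u^2(-d\tau^2+d\omega^2)$, and $J_j=\partial_\tau$. Thus
\begin{align}\label{sep}
-\Delta=B+u^{-2}\partial_\tau^2,\qquad H=B+u^{-2}\Big(\partial_\tau^2+\frac{2}{\cosh^2\tau}\Big),
\end{align}
where $B$ involves only $u$ and $\omega$. Let $T_j$ equal $\tanh\tau$ on $P_j$, $1$ to the future of $P_j$ and $-1$ to its past. This function is smooth. Consider the operator $A_j$ and its formal adjoint,
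\begin{align}
A_j=J_j-T_j,\qquad A_j^*=-(J_j+T_j).
\end{align}
On $P_j$ one has $A_j^*A_j=1-\partial_\tau^2$ and $A_jA_j^*=1-\partial_\tau^2-2\cosh^{-2}\tau$, and both factors commute with $B$ and $u$.

Cover $M$ by the slabs $M_j=\{t_{j-1}+\pi<t<t_{j+1}-\pi\}$, where $t_0=-\infty$ and $t_{2m+1}=\infty$. The slab $M_j$ contains $P_j$ and meets no other patch. We have
\begin{align}\label{darboux}
HA_j=-A_j\Delta,\qquad A_j^*H=-\Delta A_j^*\qquad\text{on }M_j.
\end{align}
This holds on $P_j$ by \eqref{sep}, off the closure of $P_j$ because $J_j\mp1$ commutes with $\Delta$, and on the boundary by continuity.

These local intertwiners can be combined into a global one. Consider the linear equations
\begin{align}\label{ore}
(J_j-1)C_j=(J_{j+1}+1)C_{j+1},\qquad j=1,\dots,2m-1,
\end{align}
for $C_1,\dots,C_{2m}\in U_{k-1}$. There are $2m\dim U_{k-1}$ scalar unknowns and at most $(2m-1)\dim U_k$ equations. By \eqref{count} there is a nontrivial solution, which may be taken real. No $C_j$ vanishes, since $U$ has no zero divisors. Only consecutive slabs overlap, and $T_j=1$, $T_{j+1}=-1$ on $M_j\cap M_{j+1}$. Hence the formulas
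\begin{align}
D=A_jC_j\quad\text{on }M_j
\end{align}
define one differential operator $D$ on $M$. Its principal symbol is a nonzero element $\delta$ of $\mathcal K$. By \eqref{darboux}, $HD=-D\Delta$ and $D^*H=-\Delta D^*$. It follows that
\begin{align}
[H,\,DSD^*]=0\qquad\text{for all }S\in U.
\end{align}
Taking for $S$ the identity and the Killing fields, we obtain symmetries with symbols $\pm\delta^2$ and $\pm\delta^2\xi$, $\xi\in\mathcal K_1$. These generate the field of fractions of $\mathcal K$, so $2n-2$ of them complete $h$ to a transcendence basis. This proves that $H$ is maximally superintegrable.

For $n=3$ one has $\dim\mathcal K_k=(k+1)(k+2)^2(k+3)/12$, and \eqref{count} holds for $k=16$. The symmetries just found then have order at most $33$.

The same factorization restricts all the symmetries.

\begin{proposition}\label{constraint}
The principal symbol $f$ of any symmetry of \eqref{H} satisfies, for every $j$,
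\begin{align}\label{tangent}
\{\xi_j,f\}=0\quad\text{at every covector where }\xi_j=0\text{ and }J_j\neq0.
\end{align}
\end{proposition}

\begin{proof}
Let $F$ be a symmetry of order $k$. The potential vanishes on the part $t>t_j+\pi$ of $M_j$, so $F$ agrees there with an element $F_0\in U$. By (i), $F_0$ has symbol $f$. The operator $A_j^*FA_j$ commutes with $\Delta$ on $M_j$ by \eqref{darboux}, and so belongs to $U$. Evaluating it for $t>t_j+\pi$, we find that
\begin{align}
A_j^*FA_j=-(J_j+1)F_0(J_j-1)\qquad\text{throughout }M_j.
\end{align}
Apply this on $P_j$ to $\chi\cosh\tau$, where $\chi$ is any function of $u$ and $\omega$. This function is annihilated by $A_j$, and $J_j-1$ sends it to $-\chi e^{-\tau}$. Hence $(J_j+1)F_0(\chi e^{-\tau})=0$. Since $(J_j+1)(\chi e^{-\tau})=0$ as well,
\begin{align}
[J_j,F_0](\chi e^{-\tau})=0.
\end{align}
The operator $[J_j,F_0]$ has order at most $k$, and its symbol of degree $k$ is $\{\xi_j,f\}$. Take $\chi=\chi_0^k$, where $\chi_0(u,\omega)$ vanishes at a given point of $P_j$. Evaluating at that point shows that $\{\xi_j,f\}$ vanishes on $d\chi_0$, which is an arbitrary covector annihilating $J_j$. This proves \eqref{tangent} over $P_j$. The set $\{\xi_j=0\}$ is a connected analytic manifold and $\{\xi_j,f\}$ is analytic, so \eqref{tangent} holds everywhere.
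\end{proof}

\section{Abelian subalgebras}

We show here that the constraint \eqref{tangent} leaves almost no room for commuting operators. The argument rests on a linear model.

Let $z_1,\dots,z_{2m}$ be coordinates on $\mathbb{C}^{2m}$ with constant Poisson brackets $\{z_i,z_j\}=c_{ij}$. Assume that
\begin{align}\label{c}
\det(c_{ij})\neq0,\qquad c_{ij}\neq0\quad\text{for }i\neq j.
\end{align}
The derivation $\{z_i,\cdot\}$ is the derivative along the vector $e_i$ defined by $z_j(e_i)=c_{ij}$, and the $e_i$ form a basis. Put $\Pi_i=\{z_i=0\}$ and $\Sigma_{ij}=\Pi_i\cap\Pi_j$. By \eqref{c},
\begin{align}\label{split}
\Pi_i=\Sigma_{ij}\oplus\mathbb{C}e_i,\qquad \mathbb{C}^{2m}=\Sigma_{ij}\oplus\mathbb{C}e_i\oplus\mathbb{C}e_j.
\end{align}
In particular, a rational function on $\Pi_i$ that is invariant under translations along $e_i$ has a well-defined restriction to each $\Sigma_{ij}$.

\begin{lemma}\label{holonomy}
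For each $i$, let $\phi_i$ be a rational function on $\Pi_i$ that is invariant along $e_i$. If $\phi_i=\phi_j$ on $\Sigma_{ij}$ for all $i\neq j$, then all the $\phi_i$ are equal to one constant.
\end{lemma}

\begin{proof}
Let $\phi$ be the restriction of $\phi_1$ to $\Sigma_{12}$, and fix $l\ge3$. Move a point $q\in\Sigma_{12}$ along $e_1$ to $\Sigma_{1l}$, then along $e_l$ to $\Sigma_{l2}$, and then along $e_2$ back to $\Sigma_{12}$. The first two moves lead to
\begin{align*}
q-\frac{z_l(q)}{c_{1l}}\,e_1+\frac{c_{12}\,z_l(q)}{c_{1l}c_{l2}}\,e_l.
\end{align*}
The round trip is therefore the linear map
\begin{align}
\Theta_l(q)=q+\frac{c_{12}}{c_{1l}c_{l2}}\,z_l(q)\,e_l',\qquad
e_l'=e_l-\frac{c_{l2}}{c_{12}}\,e_1-\frac{c_{l1}}{c_{21}}\,e_2,
\end{align}
where $e_l'$ is the projection of $e_l$ on $\Sigma_{12}$. By hypothesis $\phi\circ\Theta_l=\phi$.

The antisymmetry of $c_{ij}$ gives $z_l(e_l')=0$. Thus $\Theta_l$ is a transvection, and $\Theta_l^N=1+N(\Theta_l-1)$. The identity $\phi\circ\Theta_l^N=\phi$ is rational in $N$ and holds for all integers $N$, hence identically. Differentiating at $N=0$ gives $z_l\,\partial_{e_l'}\phi=0$. Now $z_l$ is not identically zero on $\Sigma_{12}$, and $e_3',\dots,e_{2m}'$ span $\Sigma_{12}$. So $\phi$ is constant. By \eqref{split}, $\phi_1$ equals this constant, and then so does every $\phi_j$.
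\end{proof}

Write $\ord_iP$ for the exponent of the highest power of $z_i$ dividing a polynomial $P\ne0$.

\begin{lemma}\label{ratio}
Let $P$ and $Q$ be nonzero polynomials divisible by $z_1\cdots z_{2m}$, with $\{P,Q\}=0$ and $\ord_1P=\ord_1Q$. Then the restriction of $P/Q$ to $\Pi_1$ is a nonzero constant.
\end{lemma}

\begin{proof}
Suppose that $\ord_iP=\ord_iQ$ for some $i$, and let $j\neq i$. Using \eqref{split}, regard $P$ and $Q$ as polynomials in $z_i,z_j$ whose coefficients are polynomials on $\Sigma_{ij}$. These coefficients Poisson commute with $z_i$ and $z_j$. Hence
\begin{align}\label{bracket}
\{P,Q\}=c_{ij}\,\frac{\partial(P,Q)}{\partial(z_i,z_j)}+\{P,Q\}',
\end{align}
where the last bracket acts on the coefficients only.

For $\theta\in[0,1]$, give $z_i$ the weight $1-\theta$ and $z_j$ the weight $\theta$. Let $P_\theta$ and $Q_\theta$ be the parts of lowest weight. Their weights are positive, since $z_iz_j$ divides $P$ and $Q$. The Jacobian in \eqref{bracket} lowers the weight by $1$, while the other term preserves it. So the Jacobian of $P_\theta$ and $Q_\theta$ vanishes: $dP_\theta\wedge dQ_\theta=0$, with $d$ taken in $z_i,z_j$ only.

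Let $I$ be the set of $\theta$ for which $P_\theta$ and $Q_\theta$ have the same weight. It is closed and contains $0$. For $\theta\in I$, contracting $dP_\theta\wedge dQ_\theta=0$ with the weighted Euler field gives $P_\theta\,dQ_\theta=Q_\theta\,dP_\theta$. Hence $P_\theta=\phi\,Q_\theta$ for a nonzero rational function $\phi$ on $\Sigma_{ij}$. For $\theta'$ near $\theta$, the forms $P_{\theta'}$ and $Q_{\theta'}$ are the parts of lowest $\theta'$-weight of $P_\theta$ and $Q_\theta$, so $P_{\theta'}=\phi\,Q_{\theta'}$ with the same $\phi$. Thus $I=[0,1]$, and $\phi$ does not depend on $\theta$.

At the endpoints this says that $\ord_jP=\ord_jQ$, and that the restrictions of $P/Q$ to $\Pi_i$ and $\Pi_j$ are the extensions of $\phi$ invariant along $e_i$ and $e_j$, respectively. Taking $i=1$ shows that $P$ and $Q$ have equal orders along every $\Pi_j$. The argument then applies to every pair $i\ne j$, and Lemma~\ref{holonomy} gives the result.
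\end{proof}

\begin{lemma}\label{proportional}
Let $P$ and $Q$ be nonzero homogeneous polynomials of the same degree with $\{P,Q\}=0$. If $z_i$ divides $\{z_i,P\}$ and $\{z_i,Q\}$ for every $i$, then $P$ and $Q$ are proportional.
\end{lemma}

\begin{proof}
We may assume that the degree $d$ is positive. The restrictions of $P$ to the $\Pi_i$ satisfy the hypotheses of Lemma~\ref{holonomy}. They are constant, and so they vanish by homogeneity. The same holds for $Q$, so both polynomials are divisible by $z_1\cdots z_{2m}$.

Put $a=\ord_1P$ and $b=\ord_1Q$. By Lemma~\ref{ratio}, $P^b/Q^a$ is a nonzero constant on $\Pi_1$. It is homogeneous of degree $(b-a)d$, so $a=b$. By Lemma~\ref{ratio} again, $P/Q$ equals a constant $\lambda$ on $\Pi_1$. If $P-\lambda Q$ were nonzero, the pair $P-\lambda Q$, $Q$ would satisfy the hypotheses of the present lemma and have unequal orders along $\Pi_1$. We have just seen that this is impossible.
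\end{proof}

We now transfer this result to $M$, which may be either the sphere or anti-de Sitter space.

\begin{proposition}\label{bound}
Let the fields \eqref{J} satisfy \eqref{generic}. Let $\mathcal A$ be a commutative algebra of differential operators on $M$ whose principal symbols all belong to $\mathcal K$ and satisfy \eqref{tangent}. Then the elements of $\mathcal A$ of order at most $k$ form a space of dimension at most $(k+1)^2$.
\end{proposition}

\begin{proof}
Let $\mathcal B_k\subset\mathcal K_k$ be the space of symbols of degree $k$ of these elements. Its members Poisson commute and satisfy \eqref{tangent}. It suffices to prove that $\dim\mathcal B_k\le2k+1$.

Choose a point $\zeta=(s,p)$ of $T^*M$ such that $s$ and $p$ span $E$ and $\ip{\beta_j}{s}\neq0$ for all $j$. Then $h(\zeta)\neq0$ and no $J_j$ vanishes at $s$. Since $\xi_j=\ip{a_j}{s}\ip{b_j}{p}-\ip{b_j}{s}\ip{a_j}{p}$, we have at $\zeta$
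\begin{align*}
\xi_j=0,\qquad d\xi_j=\ip{\beta_j}{s}\ip{b_j}{dp}-\ip{\beta_j}{p}\ip{b_j}{ds}.
\end{align*}
The bracket $\{\xi_i,\xi_j\}$ is the symbol of $[J_i,J_j]$ and can be computed in the ambient space. Its value at $\zeta$ is
\begin{align}
c_{ij}=\ip{b_i}{b_j}\big(\ip{\beta_i}{p}\ip{\beta_j}{s}-\ip{\beta_i}{s}\ip{\beta_j}{p}\big).
\end{align}
This is the Gram matrix of the tensors $b_j\otimes\beta_j$ for a symplectic form on $E^\perp\otimes E$. Thus \eqref{generic} implies \eqref{c}.

Inside the level set of $h$ through $\zeta$, take a small analytic hypersurface $X$ through $\zeta$ transverse to the geodesic flow. It is symplectic of dimension $2m$, and restriction to $X$ preserves the Poisson brackets of elements of $\mathcal K$. As $(c_{ij})$ is invertible, the functions $z_j=\xi_j|_X$ are coordinates on $X$ centred at $\zeta$.

A nonzero $f\in\mathcal K_k$ vanishes on $X$ to an order $\nu(f)\le2k$ at $\zeta$. To see this, note that $f$ is homogeneous in $p$ and invariant under the flow, so $\nu(f)$ equals its order of vanishing on $T^*M$. Moreover $f$ is given by a polynomial of degree $k$ in $s\wedge p$, which has degree $2k$ on $\mathbb{R}^{n+1}\times\mathbb{R}^{n+1}$. Near $\zeta$ this polynomial is the pullback of $f$ by the submersion $(s,p)\mapsto(s/\lambda,\lambda p')$, where $\lambda=|\ip ss|^{1/2}$ and $p'$ is the component of $p$ orthogonal to $s$. It therefore also vanishes to order $\nu(f)$, which cannot exceed its degree.

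Let $\hat f(z)$ be the Taylor term of degree $\nu(f)$ of $f|_X$. For nonzero $f,g\in\mathcal B_k$, take the terms of degree $\nu(f)+\nu(g)-2$ in $\{f,g\}=0$ and the terms of degree $\nu(f)-1$ in \eqref{tangent}. For the constant bracket defined by $c_{ij}$, they show that $\{\hat f,\hat g\}=0$ and that $z_j$ divides $\{z_j,\hat f\}$. By Lemma~\ref{proportional}, $\hat f$ and $\hat g$ are proportional whenever $\nu(f)=\nu(g)$. The filtration of $\mathcal B_k$ by $\nu$ thus has at most $2k+1$ steps, each of dimension at most one.
\end{proof}

Propositions~\ref{constraint} and~\ref{bound}, with the construction of section 3, complete the proof of Theorem~\ref{main}.

\section{A model on $S^3$}

The same phenomenon occurs in Riemannian signature if zero-range interactions are allowed. Let $M=S^3$. Choose unit vectors $a_j=\beta_j\in E$ and $b_j\in E^\perp$, $j=1,\dots,4$, that satisfy \eqref{generic}, with no two of the $b_j$ parallel. Put $\rho_j^2=\ip{a_j}{s}^2+\ip{b_j}{s}^2$. Then $J_j$ generates the rotations about the great circle $\Gamma_j=\{\rho_j=0\}$, and the four circles are disjoint.

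Consider the functions that are smooth off the circles and have near each $\Gamma_j$ the form
\begin{align}\label{log}
\psi=\psi_0+\psi_1\log\rho_j,\qquad \psi_0,\psi_1\text{ smooth},\quad J_j\psi_1=0.
\end{align}
This class is preserved by $\Delta$, computed off the circles, because $\Delta\log\rho_j=-2$ and $\psi_1$ depends smoothly on $\rho_j^2$. Fix a real coupling constant $g\neq0$. Let $\mathcal E$ be the space of these functions $\psi$ for which $\psi,\Delta\psi,\Delta^2\psi,\dots$ all satisfy
\begin{align}\label{bc}
\psi_1=g\,\psi_0\quad\text{on }\Gamma_j,\qquad j=1,\dots,4.
\end{align}
This is the usual boundary condition for a $\delta$-interaction supported on a curve in three dimensions \cite{Pos,EK}. Let $H_g$ be the operator $-\Delta$ on $\mathcal E$. A symmetry of $H_g$ is a differential operator on the complement of the circles that commutes with $\Delta$ and maps $\mathcal E$ into itself. By (ii) it belongs to $U$.

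\begin{theorem}\label{sphere}
The Hamiltonian $H_g$ is essentially self-adjoint in $L^2(S^3)$ and maximally superintegrable. Any three commuting symmetries of $H_g$ are algebraically dependent, so $H_g$ is not integrable.
\end{theorem}

\begin{proof}
Near a circle $\Gamma=\Gamma_j$ use the coordinates $\rho=\rho_j$, the angle $\vartheta$ along $\Gamma$ and the angle $\varphi$ around it, so that $J_j=\partial_\varphi$. An eigenfunction of $\Delta$ of the form $e^{i\kappa\vartheta+il\varphi}R(\rho)$ satisfies a radial equation with exponents $\pm l$ at $\rho=0$. For $l\neq0$ only the regular solution is square integrable. For $l=0$ there is a basis $R$, $R\log\rho+\tilde R$ of solutions, with $R$ and $\tilde R$ analytic in $\rho^2$ and $R(0)\neq0$. Adding a multiple of $R$ to $\tilde R$, we obtain a solution
\begin{align}\label{test}
\psi=e^{i\kappa\vartheta}\big(R\log\rho+\tilde R\big),\qquad R(0)=g\tilde R(0).
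\end{align}
After multiplication by a cutoff function of $\rho$, it belongs to $\mathcal E$.

\emph{Self-adjointness.} The boundary term at $\Gamma$ in Green's formula for two functions $\psi,\psi'$ of the form \eqref{log} is a multiple of $\int_\Gamma(\psi_1\overline{\psi_0'}-\psi_0\overline{\psi_1'})$. It vanishes under \eqref{bc}, so $H_g$ is symmetric. Suppose that $\Psi\in L^2$ and $H_g^*\Psi=\pm i\Psi$. Then $\Psi$ is smooth off the circles, and on a tube around $\Gamma$ its Fourier components are square integrable separated solutions. Those with $l\ne0$ are regular and vanish on $\Gamma$. Those with $l=0$ satisfy \eqref{bc}, by Green's formula against \eqref{test}. For each component, the imaginary part of $\int\overline\Psi\Delta\Psi$ over the tube therefore reduces to the boundary term on the surface of the tube. Sum over the components and the tubes, and add the integral over the exterior. The boundary terms cancel, and we obtain $\|\Psi\|^2=0$.

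\emph{Superintegrability.} Each space $J_jU_{k-1}$ has codimension $\dim\mathcal K_k$ in $U_k$. By \eqref{count}, the four spaces have a nonzero common element $D$, which may be taken real. For $S\in U$ the operator $F=DSD^*$ lies in $J_jUJ_j$ for every $j$. Apply it to a function \eqref{log}. The right factor $J_j$ removes the logarithm, and the left factor makes the result vanish on $\Gamma_j$. Since $F$ commutes with $\Delta$, it maps $\mathcal E$ into itself. As in section 3, four of these operators together with $H_g$ have independent symbols.

\emph{Commuting symmetries.} Let $F\in U$ be a symmetry with symbol $f$. Take $\psi$ as in \eqref{test}, with $\psi_1=e^{i\kappa\vartheta}R$ a spherical harmonic. As $F\psi\in\mathcal E$, the function $J_jF\psi$ is smooth near $\Gamma$. On the other hand,
\begin{align*}
J_jF\psi=(J_jF\psi_1)\log\rho+\rho^{-2N}\eta
\end{align*}
for an integer $N$ and a smooth function $\eta$. Comparing expansions along the geodesics normal to $\Gamma$ shows that the analytic function $J_jF\psi_1$ vanishes to infinite order on $\Gamma$, hence identically. The harmonics $\psi_1$ span the $J_j$-invariant polynomials, so $[J_j,F]$ annihilates all of these.

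At a point off $\Gamma$, every covector annihilating $J_j$ is the differential of a $J_j$-invariant polynomial $\chi_0$ of degree at most one that vanishes at the point. Applying $[J_j,F]$ to $\chi_0^k$, where $k$ is the order of $F$, gives \eqref{tangent}. Proposition~\ref{bound} now applies, and the conclusion follows as for Theorem~\ref{main}.
\end{proof}

The spectrum of $H_g$ has the degeneracy expected of a maximally superintegrable system. A spherical harmonic of degree $k$ that vanishes on the four circles belongs to $\mathcal E$, and each circle imposes at most $k+1$ conditions. The level $k(k+2)$ therefore has multiplicity at least $(k+1)(k-3)$, against $(k+1)^2$ for free motion.

\section{Conclusion}

We have shown that a quantum Hamiltonian with $2n-1$ independent symmetries need not have $n$ commuting ones. Theorem~\ref{main} is optimal in two respects: no such example exists for $n\le2$, and two independent commuting symmetries are always present. The existence of large Abelian subalgebras, on which the solution of the Bannai-Ito and Racah models rests, is thus an additional property that does not follow from the number of constants of motion. In particular, the models above admit no separation of variables whose $n$ separation constants are the eigenvalues of independent commuting differential symmetries.

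Three questions are left open. First, the potential \eqref{H} is smooth but not analytic and its metric is Lorentzian, while the Riemannian model uses zero-range interactions. In both cases the obstruction is global. We do not know whether an analytic scalar potential on a Riemannian manifold can be maximally superintegrable without being integrable. Second, the effect found here is purely quantum. When Planck's constant is restored, the potential \eqref{H} is proportional to $\hbar^2$ and the classical limit is free motion, so nothing follows about classical integrals polynomial in the momenta. Third, the method does not decide the integrability of the angular Calogero models, for which no constraint like \eqref{tangent} is known to us.

\end{document}
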